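# Σ₂ sentences and consistent tests for ergodic processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for the existence of a consistent test between two arbitrary families of stationary ergodic processes, for each of Ryabko's notions of consistency. We also characterize the parameters that can be estimated almost surely from one sample path. We then settle the remaining implications in two conjectures of Ryabko. Asymmetric testability implies asymptotic testability in probability, but not almost surely. Weak asymmetric testability does not imply strong asymmetric testability. The method comes from the Σ₂ characterization of learnable families of structures by Bazhenov, Fokina and San Mauro.

## 1. Introduction

Let $Y$ be a finite alphabet with at least two letters, and let $X=Y^{\mathbb N}$ with the shift $T$. Let $\mathcal S$ be the compact convex set of stationary laws on $X$, with the weak topology, and let $\mathcal E\subseteq\mathcal S$ be the set of ergodic laws. Write $\pi_\rho$ for the ergodic decomposition of $\rho\in\mathcal S$.

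Fix disjoint nonempty sets $H_0,H_1\subseteq\mathcal E$. A *test* is a sequence of events $R_n$, where $R_n$ depends on the first $n$ letters. It answers $1$ on $R_n$ and $0$ elsewhere. Following Ryabko [18], the pair $(H_0,H_1)$ can be testable in five senses.

- **(U)** *Uniformly:* some test has $\mu(R_n)\to i$ uniformly over $\mu\in H_i$, for $i=0,1$.
- **(S)** *Strongly asymptotically:* some test has $1_{R_n}\to i$ almost surely under every $\mu\in H_i$.
- **(W)** *Weakly asymptotically:* some test has $\mu(R_n)\to i$ for every $\mu\in H_i$.
- **(SA)** *Strongly asymmetrically:* for every $\alpha>0$, some test has $\mu(R_n)\le\alpha$ for all $n$ and all $\mu\in H_0$, and $1_{R_n}\to1$ almost surely under every $\mu\in H_1$.
- **(WA)** *Weakly asymmetrically:* as in (SA), but requiring only $\mu(R_n)\to1$ on $H_1$.

Ryabko [18, §5.7] posed the problem of characterizing the pairs for which such tests exist. He also conjectured that (W)⇒(S) and (WA)⇒(SA) (Conjecture 5.1), and that (U)⇒(SA)⇒(S) (Conjecture 5.2).

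### Previous results

- For i.i.d. data, Dembo and Peres [5] showed that separation by disjoint $F_\sigma$ sets suffices for (S). They proved it necessary under an integrability condition on densities.
- Nobel [14] gave a sufficient topological condition for (S) for ergodic processes.
- For complementary hypotheses, $H_1=\mathcal E\setminus H_0$, Ryabko [16] characterized (SA) by the condition that $\pi_\rho(H_0)=1$ for all $\rho\in\overline{H_0}$. For (U) he gave some necessary and some sufficient conditions [17].
- In 2026 Yao proved that (U) implies (SA) and (S) [20]. He also refuted (W)⇒(S) for general pairs, which are not required to be complementary [19].

To my knowledge, no criterion for (S) or (SA) was known for general pairs. The implications (SA)⇒(S) and (WA)⇒(SA) were open, as was (W)⇒(S) for complementary hypotheses.

### New results

An *observable* is a measurable function on $X$ that takes finitely many values and depends on finitely many letters. A *$\Sigma_2$ sentence* is a statement about a law $\mu$ of the form
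$$
\bigvee_{k\in\mathbb N}\Big(\sum_{j\in\mathbb N}\mu(g_{kj})<1\Big),
$$
where the $g_{kj}$ are nonnegative observables and $\mu(g)=\int g\,d\mu$.

**Theorem A.** *Let the alphabet be any measurable space. Let $H\subseteq\mathcal E$, and let $J$ map $H$ into a separable metric space $Z$. The following are equivalent.*

1. *There are estimators $J_n(x_1,\dots,x_n)$ converging to $J(\mu)$ almost surely under every $\mu\in H$.*
2. *For every open $O\subseteq Z$, the set $J^{-1}(O)$ is defined within $H$ by a $\Sigma_2$ sentence.*

This characterizes the finitely observable functions of Ornstein and Weiss [15]. In particular, (S) holds exactly when each $H_i$ satisfies a $\Sigma_2$ sentence that fails throughout $H_{1-i}$.

For finite alphabets the criteria can be stated without reference to samples or to the shift. Let $\mathcal A$ be the set of continuous affine maps $\mathcal S\to[0,1]$. Let $\mathcal U$ be the set of upper semicontinuous affine maps $\mathcal S\to[0,1]$. Let $K_i$ be the closed convex hull of $H_i$.

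**Theorem B.** *For arbitrary disjoint nonempty $H_0,H_1\subseteq\mathcal E$:*

1. *(S) holds iff there are $u_0,u_1\in\mathcal U$ with $u_i>0$ on $H_i$ and $u_i=0$ on $H_{1-i}$.*
2. *(SA) holds iff for every $\alpha>0$ there are $u_1\le u_2\le\cdots$ in $\mathcal U$ with $u_j\le\alpha$ on $K_0$ and $u_j\to1$ on $H_1$.*
3. *(W) holds iff there are $f_n\in\mathcal A$ with $f_n\to i$ on $H_i$.*
4. *(WA) holds iff for every $\alpha>0$ there are $f_n\in\mathcal A$ with $f_n\le\alpha$ on $K_0$ and $f_n\to1$ on $H_1$.*
5. *(U) holds iff there are $f_n\in\mathcal A$ with $f_n\to i$ uniformly on $H_i$. This holds iff every member of $K_0$ is singular to every member of $K_1$.*

The substance is in parts 1 and 2. Parts 3 and 4 are easy, and part 5 uses the classical minimax argument of Kraft and Le Cam [9].

**Theorem C.** *Over every finite alphabet with at least two letters:*

1. *(WA) implies (W).*
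2. *There are Borel hypotheses satisfying (SA) but not (S).*
3. *There are Borel hypotheses satisfying (WA) but not (SA).*
4. *There is a countable $H_1\subseteq\mathcal E$ such that $(\mathcal E\setminus H_1,H_1)$ satisfies (W) but not (S).*

The implication (S)⇒(WA) fails trivially: take $H_0=\{\mathrm{Bernoulli}(1/n):n\ge2\}$ and $H_1=\{\mathrm{Bernoulli}(0)\}$. Together with [20], Theorem C therefore determines all implications among the five notions. The valid ones are exactly those generated by
$$
\mathrm{(U)}\Rightarrow\mathrm{(SA)}\Rightarrow\mathrm{(WA)}\Rightarrow\mathrm{(W)},
\qquad
\mathrm{(U)}\Rightarrow\mathrm{(S)}\Rightarrow\mathrm{(W)}.
$$

### The method

Bazhenov, Fokina and San Mauro [2] proved that a family of structures is learnable in the limit iff infinitary $\Sigma_2$ sentences distinguish its members; compare Martin and Osherson [13]. Their idea is that "the learner stabilizes on $i$" is a $\Sigma_2$ property of the presentation. The Pullback Theorem [8] turns it into a sentence of the same complexity about the structure itself.

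Here the sample path is the presentation and the law is the structure. Integration performs the pullback. Unlike a presentation, a finite sample cannot refute a bound on an expectation with certainty. To pass from sentences back to learners we use the maximal ergodic inequality.

## 2. Conventions and standard facts

We work in two settings, which agree when $Y$ is finite.

- In the *measurable setting*, $Y$ is any measurable space. The observable events are the measurable events depending on finitely many letters.
- In the *compact setting*, $Y$ is finite with at least two letters, or is a Cantor space. The observable events are the clopen sets.

In both, an observable is a finite-valued function whose level sets are observable events. A test is any sequence of observable events. An estimator is a sequence of maps under which preimages of Borel sets are observable. By starting with constant terms and repeating terms, one can make the $n$-th term depend only on the first $n$ letters. This affects none of our consistency notions.

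Call a countable intersection of observable events *closed*. Call a countable union of closed events a *$\Sigma_2$ event*. Put $M_ng=\frac1n\sum_{t=0}^{n-1}g\circ T^t$.

In the compact setting we use the following known facts.

**(F1)** $\mathcal S$ is a metrizable Choquet simplex. Its set of extreme points is $\mathcal E$, which is a $G_\delta$ set.

**(F2)** Every $\mu\in\mathcal S$ is a limit of ergodic laws with the same one-letter marginal. To see this, concatenate independent copies of the first $n$ letters of $\mu$, shift by a uniform random phase, and let $n\to\infty$.

**(F3)** Every continuous affine function on $\mathcal S$ is a uniform limit of functions $\mu\mapsto\mu(h)$ with $h$ continuous. If $w$ is bounded, affine and lower semicontinuous, then the continuous affine functions strictly below $w$ form an upward directed family with supremum $w$ [1, §I.1].

**(F4)** Up to affine homeomorphism there is exactly one nontrivial metrizable simplex with dense extreme points. Every metrizable simplex is affinely homeomorphic to a closed face of it (Lindenstrauss, Olsen and Sternfeld [11]). By (F1) and (F2), this simplex is $\mathcal S$.

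**(F5)** The inverse limit of a sequence of finite-dimensional simplices under affine surjections is a metrizable simplex [4, 10]. A continuous affine map from a closed face of a simplex into $[0,1]$ extends to such a map on the whole simplex (a consequence of Edwards' separation theorem [6]).

List the indicators of clopen sets as $h_1,h_2,\dots$, and metrize $\mathcal S$ by $d(\mu,\nu)=\sum_l2^{-l}|\mu(h_l)-\nu(h_l)|$. For a nonempty compact $K\subseteq\mathcal S$, define the observables
$$
d_n^K(x)=\min_{\rho\in K}\sum_{l\le n}2^{-l}\,|M_nh_l(x)-\rho(h_l)|. \tag{1}
$$
By the ergodic theorem, $d_n^K\to d(\mu,K)$ almost surely under every $\mu\in\mathcal E$.

## 3. The pullback lemma and Theorem A

**Lemma 1** (compact setting). *Let $\varepsilon>0$.*

*(a) If $f:\mathcal S\to[0,c]$ is continuous and affine, there is an observable $g:X\to[0,c]$ with $|\mu(g)-f(\mu)|\le\varepsilon$ for all $\mu\in\mathcal S$.*

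*(b) If $u\in\mathcal U$, there is a countable sum $G$ of nonnegative observables with*
$$
1-u(\mu)\le\mu(G)\le1-u(\mu)+2\varepsilon\qquad(\mu\in\mathcal S).
$$

*Proof.* (a) Observables are uniformly dense in $C(X)$. By (F3), choose an observable $h$ with $|\mu(h)-f(\mu)|\le\varepsilon/3$ on $\mathcal S$.

For large $n$, all values of $M_nh$ lie in $[-2\varepsilon/3,\,c+2\varepsilon/3]$. Otherwise, a limit point of the empirical measures of the offending orbit segments would be a stationary law violating the choice of $h$. Fix such an $n$ and let $g$ be $M_nh$ truncated to $[0,c]$. Since $\mu(M_nh)=\mu(h)$, this $g$ works.

(b) Put $w=1-u+\varepsilon$, which is positive. By (F3) and second countability, there are continuous affine functions $0=f_0\le f_1\le\cdots$ converging pointwise to $w$. Apply (a) to $f_j-f_{j-1}$ with error $\varepsilon2^{-j}$, obtaining $g_j\ge0$. Then $G=\sum_{j\ge1}g_j$ satisfies $|\mu(G)-w(\mu)|\le\varepsilon$. ∎

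Since $\rho(G)=\int\mu(G)\,d\pi_\rho(\mu)$, letting $\varepsilon\to0$ in (b) gives the familiar formula
$$
u(\rho)=\int u\,d\pi_\rho\qquad(u\in\mathcal U,\ \rho\in\mathcal S). \tag{2}
$$

**Lemma 2** (pullback). *In either setting, the following are equivalent for $P\subseteq\mathcal E$.*

*(a) Some $\Sigma_2$ event $B$ satisfies $\mu(B)=1_P(\mu)$ for all $\mu\in\mathcal E$.*

*(b) Some $\Sigma_2$ event $B$ satisfies $P=\{\mu\in\mathcal E:\mu(B)>0\}$.*

*(c) $P$ is defined within $\mathcal E$ by a $\Sigma_2$ sentence.*

*In the compact setting they are also equivalent to:*

*(d) $P=\{\mu\in\mathcal E:u(\mu)>0\}$ for some $u\in\mathcal U$.*

*Proof.* (a)⇒(b) is trivial.

(b)⇒(c). Write $B=\bigcup_kC_k$ with $C_k$ closed. The complement of $C_k$ is a countable disjoint union of observable events; let $g_{kj}$ be their indicators. Then $\mu(C_k)>0$ iff $\sum_j\mu(g_{kj})<1$.

(c)⇒(a). Put $G_k=\sum_jg_{kj}$. For rational $r\in(0,1)$ let
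$$
C_{k,r}=\{x:M_nG_k(x)\le r\text{ for all }n\}.
$$
This event is closed, because its defining condition can be imposed separately on each partial sum of $G_k$. Let $\mu\in\mathcal E$.

- If $\mu(G_k)<r$, the maximal ergodic inequality gives $\mu(X\setminus C_{k,r})\le\mu(G_k)/r<1$.
- If $\mu(G_k)\ge1$, some partial sum of $G_k$ has mean greater than $r$. The ergodic theorem then gives $\mu(C_{k,r})=0$.

Hence the $\Sigma_2$ event $B=\bigcup_{k,r}\bigcup_{m\ge0}T^{-m}C_{k,r}$ has positive measure iff $\mu\in P$. Since $T^{-1}B\subseteq B$, its measure is $0$ or $1$.

(b)⇒(d). With $B=\bigcup_kC_k$ as above, take $u(\mu)=\sum_k2^{-k}\mu(C_k)$.

(d)⇒(c). By Lemma 1(b), choose $G_k$ with $1-u(\mu)\le\mu(G_k)\le1-u(\mu)+1/k$. Then $u(\mu)>0$ iff $\mu(G_k)<1$ for some $k$. ∎

**Proof of Theorem A.** The proof works in both settings. Write $d_Z$ for the metric of $Z$.

(1)⇒(2). Let $O$ be open, and put $F_k=\{z:d_Z(z,Z\setminus O)\ge1/k\}$, with $F_k=Z$ if $O=Z$. A convergent sequence has its limit in $O$ iff, for some $k$, all its terms from the $k$-th on lie in $F_k$. So for $\mu\in H$, the $\Sigma_2$ event
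$$
\bigcup_k\bigcap_{n\ge k}\{J_n\in F_k\}
$$
has measure $1$ if $J(\mu)\in O$, and measure $0$ otherwise. Apply Lemma 2, (b)⇒(c).

(2)⇒(1). Let $(z_i)$ be dense in $Z$. By Lemma 2 there are $\Sigma_2$ events $B_{r,i}$ such that, for $\mu\in H$, the measure $\mu(B_{r,i})$ is $1$ if $d_Z(J(\mu),z_i)<2^{-r}$ and $0$ otherwise.

Fix $r$. We use identification by enumeration, as in Gold [7]. Write each $B_{r,i}$ as a countable union of closed pieces, each labelled by $z_i$. List all these pieces as $C_1,C_2,\dots$. Write $C_l$ as a decreasing intersection of observable events $C_{l,n}$. Let $J_n^r(x)$ be the label of $C_l$ for the least $l\le n$ with $x\in C_{l,n}$, or $z_1$ if there is no such $l$.

Under $\mu\in H$, almost every $x$ lies in some piece, and lies only in pieces whose label is within $2^{-r}$ of $J(\mu)$. Thus, almost surely, for every $r$ the sequence $(J_n^r)_n$ is eventually constant with value within $2^{-r}$ of $J(\mu)$.

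Let $r(n)$ be the largest $r\le n$ such that $d_Z(J_n^s,J_n^{s+1})\le2^{1-s}$ for all $s<r$. Put $J_n=J_n^{r(n)}$, which is an observable. Almost surely, for each fixed $r$ and all large $n$, we have $r(n)\ge r$ and
$$
d_Z(J_n,J(\mu))\le2^{-r}+\sum_{s\ge r}2^{1-s}=5\cdot2^{-r}.
$$
So $J_n\to J(\mu)$ almost surely. ∎

## 4. Proof of Theorem B

From now on we work in the compact setting, so Cantor alphabets are allowed.

**Part 1.** Apply Theorem A to the map equal to $i$ on $H_i$, and use Lemma 2, (c)⇔(d).

**Part 2.** Given a test witnessing (SA) at level $\alpha$, put $u_j(\mu)=\mu(\bigcap_{n\ge j}R_n)$. These functions lie in $\mathcal U$, increase with $j$, and tend to $1$ on $H_1$. The bound $\mu(R_j)\le\alpha$ extends from $H_0$ to $K_0$, because $\mu\mapsto\mu(R_j)$ is continuous and affine. Hence $u_j\le\alpha$ on $K_0$.

Conversely, let $(u_j)$ be given. Put $v=\sup_ju_j$ and $P=\{\mu\in\mathcal E:v(\mu)>1/2\}$, so that $H_1\subseteq P$. By Lemma 1(b), choose $G_{jk}$ with
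$$
1-u_j(\mu)\le\mu(G_{jk})\le1-u_j(\mu)+1/k.
$$
Then $P$ is defined by the sentence $\bigvee_{j,k}\big(\mu(2G_{jk})<1\big)$. Let $B$ be the event given by Lemma 2(a). For $\rho\in K_0$, formula (2) and monotone convergence give
$$
\rho(B)=\pi_\rho(P)\le2\int v\,d\pi_\rho=2v(\rho)\le2\alpha.
$$

Write $B$ as an increasing union of closed sets $C_n$. For fixed $n$, choose clopen sets $D_m$ decreasing to $C_n$. The compact sets $\{\rho\in K_0:\rho(D_m)\ge3\alpha\}$ decrease to the empty set, so one of them is empty. Let $R_n$ be the corresponding $D_m$.

This test has level $3\alpha$. Every point of $B$ lies in all but finitely many $R_n$, and $\mu(B)=1$ on $H_1$. Since $\alpha$ is arbitrary, (SA) holds.

**Parts 3–5.** Given a test, take $f_n(\mu)=\mu(R_n)$. Conversely, let $f\in\mathcal A$ and $\delta>0$. Take $g$ from Lemma 1(a) with error $\delta$, and put $R=\{g>1/2\}$. By Markov's inequality,
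$$
\mu(R)\le2\big(f(\mu)+\delta\big),\qquad 1-\mu(R)\le2\big(1-f(\mu)+\delta\big).
$$
Apply this to each $f_n$ with errors $\delta_n\to0$, taking $\delta_n\le\alpha$ in part 4. This proves parts 3 and 4 and the first equivalence in part 5.

The error bounds of a uniform test extend to $K_0$ and $K_1$, so (U) implies mutual singularity. Conversely, assume mutual singularity, and let $g$ range over the convex set of $[0,1]$-valued observables. The minimax theorem on the compact convex set $K_0\times K_1$ gives
$$
\sup_g\min_{\rho_0,\rho_1}\big(\rho_1(g)-\rho_0(g)\big)
=\min_{\rho_0,\rho_1}\sup_g\big(\rho_1(g)-\rho_0(g)\big)=1.
$$
For a maximizing sequence $(g_n)$, the functions $f_n(\mu)=\mu(g_n)$ tend to $i$ uniformly on $H_i$. ∎

The conditions in Theorem B are preserved by affine homeomorphisms. With (F4), this gives the following.

**Corollary 3** (transfer). *For any two alphabets in the compact setting, there is an affine homeomorphism between their simplices of stationary laws. Every such map preserves each of (U), (S), (W), (SA), (WA), and the failure of each.*

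For complementary hypotheses, one canonical function decides (W) and (S).

**Corollary 4.** *Let $H_1$ be Borel, let $H_0=\mathcal E\setminus H_1$, and put $F(\rho)=\pi_\rho(H_1)$. Then (W) holds iff $F$ is of Baire class one. Property (S) holds iff both $F$ and $1-F$ are limits of increasing sequences from $\mathcal U$.*

*Proof.* For a test witnessing (W), dominated convergence gives $\rho(R_n)\to F(\rho)$ on $\mathcal S$. Conversely, Mokobodzki's theorem says that an affine Baire-one map $\mathcal S\to[0,1]$ is a pointwise limit of a sequence from $\mathcal A$ [12, Ch. 4]. Apply Theorem B(3).

For a test witnessing (S), $\rho(\bigcap_{n\ge j}R_n)$ increases to $F(\rho)$, and the complements of the $R_n$ give $1-F$ in the same way. Conversely, if $u_j\uparrow F$, then $\sum_j2^{-j}u_j$ lies in $\mathcal U$, is positive on $H_1$, and vanishes on $H_0$. Treat $1-F$ likewise and apply Theorem B(1). ∎

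## 5. Asymmetric tests

### Proof of Theorem C(1)

For each $k$, let $(R_n^k)_n$ witness (WA) at level $1/(k+1)$. The level bounds extend to $K_0$, so $H_1\cap K_0=\emptyset$. With $d_n=d_n^{K_0}$ from (1), put
$$
R_n=\{x:\ x\in R_n^k\text{ for every }k\le n\text{ such that }k\,d_n(x)\le1\}.
$$

Let $\mu\in H_1$, and choose $k_0>1/d(\mu,K_0)$. Then
$$
1-\mu(R_n)\le\mu(d_n\le1/k_0)+\sum_{k\le k_0}\big(1-\mu(R_n^k)\big)\longrightarrow0.
$$

Let $\mu\in H_0$. For $n\ge k$ we have $\mu(R_n)\le\mu(d_n>1/k)+1/(k+1)$. Since $d_n\to0$ almost surely and $k$ is arbitrary, $\mu(R_n)\to0$. ∎

### The two examples

By Corollary 3, it suffices to prove parts 2 and 3 over a Cantor alphabet. Let $I=\mathbb N\times\mathbb N$, with $\mathbb N=\{1,2,\dots\}$, and let $Y=2^I$ be the space of subsets of $I$. *Row $k$* of $y\in Y$ is the set $\{m:(k,m)\in y\}$.

For $\mu\in\mathcal S$ and $i\in I$, put $p_\mu(i)=\mu\{x:i\in x_1\}$. Define the Borel sets
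$$
\begin{aligned}
K&=\{\mu\in\mathcal S:\ p_\mu(k,m)\le1/k\text{ for all }k,m\},\qquad H_0=K\cap\mathcal E,\\
H_1&=\{\mu\in\mathcal E:\ \text{for each }k,\ p_\mu(k,m)=1\text{ for all large }m\},\\
H_1'&=\{\mu\in\mathcal E:\ \text{for each }k,\ p_\mu(k,m)\to1\text{ as }m\to\infty\}.
\end{aligned}
$$
By (F1) and (F2), $H_0$ is a dense $G_\delta$ subset of the compact convex set $K$.

The test $R_n=\{x:(k,n)\in x_1\}$ has level $1/k$ on $H_0$. These tests witness (SA) for $(H_0,H_1)$ and (WA) for $(H_0,H_1')$.

Both impossibility proofs use the next lemma. Let $\mathrm{Cof}$ be the set of $y\in Y$ all of whose rows are cofinite.

**Lemma 5.** *If $O\subseteq Y$ is open and contains $\mathrm{Cof}$, then there is a finitely supported probability $\lambda$ on $O$ such that*
$$
\lambda\{y:(k,m)\in y\}\le1/k\qquad\text{for all }k,m. \tag{3}
$$

*Proof.* Let $h=(h_1,\dots,h_{k-1})$ be a finite sequence of cofinite rows. Call $h$ *good* if there is a finitely supported probability on sequences $t=(t_k,t_{k+1},\dots)$ of the remaining rows such that:

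- the bounds (3) hold for these rows;
- $(h,t)\in O$ for every $t$ in the support.

We must show that the empty sequence is good.

*Claim: if $(h,h')$ is good for every cofinite row $h'$, then $h$ is good.*

Put $m_0=1$. Given $m_{l-1}$, let $\lambda_l$ witness that $(h,[m_{l-1},\infty))$ is good. Its support is finite and $O$ is open. So there is $m_l>m_{l-1}$ with $(h,[m_{l-1},m_l),t)\in O$ for all $t$ in that support. The intervals $[m_{l-1},m_l)$ are disjoint. Therefore
$$
\frac1k\sum_{l=1}^k\delta_{[m_{l-1},m_l)}\otimes\lambda_l
$$
witnesses that $h$ is good. This proves the claim.

Suppose the empty sequence is not good. By the claim we can build $y\in\mathrm{Cof}$, row by row, so that no initial sequence of its rows is good. Since $y\in O$, some initial sequence $h$ of its rows has all its continuations in $O$. The point mass on the sequence of empty rows shows that this $h$ is good, a contradiction. ∎

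### Proof of Theorem C(2)

Let $u\in\mathcal U$ vanish on $H_1$. By Theorem B(1), it suffices to find a zero of $u$ in $H_0$. Fix $\delta>0$. We show that the relatively open set $K\cap\{u<\delta\}$ is dense in $K$.

Take $\mu\in H_0$ and a finite set $D\subseteq I$. For $y\in Y$, let $\mu^y$ be the image of $\mu$ under the map $a\mapsto(a\cap D)\cup(y\setminus D)$, applied to every letter. This law is a factor of $\mu$, so it is ergodic. It depends continuously on $y$, and it belongs to $H_1$ when $y\in\mathrm{Cof}$.

Thus $O=\{y:u(\mu^y)<\delta\}$ is open and contains $\mathrm{Cof}$. Take $\lambda$ from Lemma 5 and put $\rho=\sum_y\lambda(y)\mu^y$. Then $u(\rho)<\delta$, because $u$ is affine. Also $\rho\in K$, since $p_\rho=p_\mu$ on $D$ and (3) bounds $p_\rho$ outside $D$.

The coordinates in $D$ form the same process under $\rho$ as under $\mu$. Hence $\rho\to\mu$ as $D$ increases to $I$. Since $H_0$ is dense in $K$, this proves density.

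By Baire's theorem, the dense $G_\delta$ set $H_0$ meets $\bigcap_n\{u<1/n\}$. So $(H_0,H_1)$ fails (S). ∎

### Proof of Theorem C(3)

Let $(R_n)$ be any test of level $\alpha<1$ on $H_0$, and hence on $K$. Put
$$
u_j(\mu)=\mu\Big(\bigcap_{n\ge j}R_n\Big),\qquad v(\mu)=\sup_ju_j(\mu)=\mu\big(\liminf_nR_n\big).
$$
Then $u_j\in\mathcal U$, the function $v$ is affine, and $v\le\alpha$ on $K$. We shall find $\mu\in H_1'$ with $v(\mu)<1$.

Say that $\nu\in\mathcal S$ *lives on* $D\subseteq I$ if $p_\nu=0$ outside $D$. Let $O$ be the set of $y\in Y$ for which some $\nu_y\in\mathcal S$ lives on a finite subset of $y$ and has $v(\nu_y)>\alpha$. This set is open.

If $O$ contained $\mathrm{Cof}$, Lemma 5 would give a law $\sum_y\lambda(y)\nu_y$ in $K$ at which $v>\alpha$. This is impossible. So fix $h\in\mathrm{Cof}\setminus O$, and enumerate it without repetition as $h=\{i_1,i_2,\dots\}$. Then
$$
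v(\nu)\le\alpha\quad\text{whenever $\nu$ lives on a finite subset of $h$.} \tag{4}
$$

Let $\mathcal P$ be the set of $\mu\in\mathcal S$ that live on $h$ and satisfy $p_\mu(i_r)\to1$ as $r\to\infty$. It contains the point mass at the constant sequence $(h,h,\dots)$. It is complete for the metric
$$
d(\mu,\nu)+\sup_{i\in I}|p_\mu(i)-p_\nu(i)|.
$$
By (F1) and (F2), $\mathcal P\cap\mathcal E$ is a dense $G_\delta$ in this metric space. It is contained in $H_1'$.

Fix $\beta\in(\alpha,1)$ and $j$. We show that the open set $\mathcal P\cap\{u_j<\beta\}$ is dense in $\mathcal P$.

Given $\mu\in\mathcal P$, let $\mu_{a,b}$ be the law obtained by deleting $i_{a+1},\dots,i_b$ from every letter. As $b\to\infty$, it converges weakly to a law living on $\{i_1,\dots,i_a\}$. By (4) and upper semicontinuity, $u_j(\mu_{a,b})<\beta$ for all large $b$.

So for any $L$ and $a_0$, we can choose $a_0<a_1<\dots<a_L$ with $u_j(\mu_{a_{l-1},a_l})<\beta$ for each $l$. The average
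$$
\rho=\frac1L\sum_{l=1}^L\mu_{a_{l-1},a_l}
$$
lies in $\mathcal P$ and has $u_j(\rho)<\beta$. The deleted blocks are disjoint, so $\sup_i|p_\rho(i)-p_\mu(i)|\le1/L$. Only the coordinates $i_r$ with $r>a_0$ are affected, so $d(\rho,\mu)\to0$ as $a_0\to\infty$. This proves density.

By Baire's theorem, some $\mu\in\mathcal P\cap\mathcal E\subseteq H_1'$ has $u_j(\mu)<\beta$ for all $j$. Then $v(\mu)\le\beta<1$. So $(H_0,H_1')$ fails (SA). ∎

## 6. Complementary hypotheses: proof of Theorem C(4)

We build the example in an abstract simplex and embed that simplex in $\mathcal S$.

**The simplex.** For $N\ge0$, let $\Delta_N$ be the simplex of probability vectors on the subsets of $[1,N]=\{1,\dots,N\}$. For a finite set $s$ of odd size $2k-1$, put $s^-=s\setminus\{\max s\}$ and
$$
m_s=\frac{k}{k+1}\,\delta_{s^-}+\frac1{k+1}\,\delta_s.
$$
Define an affine surjection $\Delta_{N+1}\to\Delta_N$ as follows. For $s\subseteq[1,N]$, it fixes $\delta_s$. It sends $\delta_{s\cup\{N+1\}}$ to $\delta_s$ if $|s|$ is even, and to $m_s$ if $|s|$ is odd.

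Let $Q$ be the inverse limit, with points $q=(q_N)_N$. By (F4) and (F5), we may identify $Q$ with a closed face of $\mathcal S$. Its set of extreme points is then $Q\cap\mathcal E$.

**The extreme points.** For $z\subseteq\mathbb N$, define $e_z\in Q$ as follows, writing $s=z\cap[1,N]$:
$$
(e_z)_N=\begin{cases}m_s&\text{if $|s|$ is odd and }s\ne z,\\ \delta_s&\text{otherwise.}\end{cases}
$$
These coordinates are compatible with the bonding maps. Distinct sets $z$ give distinct points, since $z\cap[1,N]$ is the largest set charged by $(e_z)_N$. Infinitely many coordinates of $e_z$ are vertices, so $e_z$ is extreme.

There are no other extreme points. For $q\in Q$, the point $\sum_sq_N(s)e_s$ has the same coordinates as $q$ up to index $N$. So $Q$ is the closed convex hull of the points $e_s$ with $s$ finite. By Milman's theorem, every extreme point is a limit of such points $e_{s_j}$.

Passing to a subsequence, assume $s_j\to z$ in $2^{\mathbb N}$. Comparing coordinates shows that the limit is $e_z$, with one exception. If $z$ has finite odd size $2k-1$ and $s_j\ne z$ for all large $j$, then
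$$
e_{s_j}\longrightarrow\frac{k}{k+1}\,e_{z^-}+\frac1{k+1}\,e_z, \tag{5}
$$
and this limit is not extreme. Hence $Q\cap\mathcal E=\{e_z:z\subseteq\mathbb N\}$.

Put
$$
H_1=\{e_s:s\text{ is finite of odd size}\},\qquad H_0=\mathcal E\setminus H_1.
$$

**Property (W) holds.** For $q\in Q$, let $f_N(q)$ be the mass that $q_N$ gives to sets of odd size.

- If $z$ is finite, then $f_N(e_z)$ is eventually $1$ when $|z|$ is odd, and eventually $0$ when $|z|$ is even.
- If $z$ is infinite, then $f_N(e_z)$ is $0$ or $1/(k+1)$, where $k\to\infty$ as $N\to\infty$.

Extend each $f_N$ to a member of $\mathcal A$ by (F5). Theorem B(3) gives a test $(R_n')$ witnessing (W) for $(H_0\cap Q,H_1)$.

Next, membership in $Q$ is strongly testable. The set $\mathcal E\setminus Q$ is defined by a $\Sigma_2$ sentence, by Theorem A applied to the estimators (1). The affine function $\rho\mapsto\pi_\rho(Q)$ equals $1_Q$ on $\mathcal E$. It equals $1$ on all of $Q$, because $Q$ is a closed face. Hence
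$$
\{\rho:\pi_\rho(Q)\ge t\}=tQ+(1-t)\mathcal S\qquad(0\le t\le1).
$$
These sets are compact, so the function lies in $\mathcal U$. Lemma 2 and Theorem B(1) now give a test $(R_n'')$ witnessing (S) for $(\mathcal E\setminus Q,\ \mathcal E\cap Q)$.

The test $R_n'\cap R_n''$ witnesses (W) for $(H_0,H_1)$.

**Property (S) fails.** Let $u\in\mathcal U$ vanish on $H_1$. We find a zero of $u$ in $H_0$ by a diagonal construction, in the spirit of the locking-sequence argument of Blum and Blum [3]. We construct finite sets $s_0,s_1,\dots$, each an initial segment of the next, with
$$
|s_k|=2k,\qquad u(e_{s_k})<\frac2{k+1}.
$$

Start with $s_0=\emptyset$. Suppose $s=s_{k-1}$ is given. For $N$ with $s\subseteq[1,N]$, the compact sets $\{q\in Q:q_N=\delta_s\}$ decrease to $\{e_s\}$. By upper semicontinuity, there is such an $N=N_k$ for which
$$
u(q)<2/k\quad\text{whenever }q\in Q\text{ and }q_{N_k}=\delta_s. \tag{6}
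$$

Put $t=s\cup\{N_k+1\}$. Then $e_t\in H_1$, so $u(e_t)=0$. By (5), as $m\to\infty$ the points $e_{t\cup\{m\}}$ converge to a point at which $u$ takes the value
$$
\frac{k}{k+1}\,u(e_s)<\frac2{k+1}.
$$
By upper semicontinuity, $s_k=t\cup\{m\}$ has the required properties when $m$ is large.

Let $z=\bigcup_ks_k$. This set is infinite, so $e_z\in H_0$. For every $k$ we have $(e_z)_{N_k}=\delta_{s_{k-1}}$, so (6) gives $u(e_z)<2/k$. Thus $u(e_z)=0$. By Theorem B(1), property (S) fails. ∎

## References

1. E. M. Alfsen, *Compact Convex Sets and Boundary Integrals*, Springer, 1971.
2. N. Bazhenov, E. Fokina, L. San Mauro, Learning families of algebraic structures from informant, *Inform. and Comput.* 275 (2020); arXiv:1905.01601.
3. L. Blum, M. Blum, Toward a mathematical theory of inductive inference, *Inform. and Control* 28 (1975).
4. E. B. Davies, G. F. Vincent-Smith, Tensor products, infinite products, and projective limits of Choquet simplexes, *Math. Scand.* 22 (1968).
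5. A. Dembo, Y. Peres, A topological criterion for hypothesis testing, *Ann. Statist.* 22 (1994).
6. D. A. Edwards, Séparation des fonctions réelles définies sur un simplexe de Choquet, *C. R. Acad. Sci. Paris* 261 (1965).
7. E. M. Gold, Language identification in the limit, *Inform. and Control* 10 (1967).
8. J. F. Knight, S. Miller, M. Vanden Boom, Turing computable embeddings, *J. Symbolic Logic* 72 (2007).
9. C. Kraft, Some conditions for consistency and uniform consistency of statistical procedures, *Univ. California Publ. Statist.* 2 (1955).
10. A. J. Lazar, J. Lindenstrauss, Banach spaces whose duals are $L_1$ spaces and their representing matrices, *Acta Math.* 126 (1971).
11. J. Lindenstrauss, G. Olsen, Y. Sternfeld, The Poulsen simplex, *Ann. Inst. Fourier* 28 (1978).
12. J. Lukeš, J. Malý, I. Netuka, J. Spurný, *Integral Representation Theory*, de Gruyter, 2010.
13. E. Martin, D. Osherson, *Elements of Scientific Inquiry*, MIT Press, 1998.
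14. A. B. Nobel, Hypothesis testing for families of ergodic processes, *Bernoulli* 12 (2006), 251–269.
15. D. Ornstein, B. Weiss, Entropy is the only finitely observable invariant, *J. Mod. Dyn.* 1 (2007).
16. D. Ryabko, Testing composite hypotheses about discrete ergodic processes, *TEST* 21 (2012), 317–329.
17. D. Ryabko, Uniform hypothesis testing for finite-valued stationary processes, arXiv:1107.4165.
18. D. Ryabko, *Asymptotic Nonparametric Statistical Analysis of Stationary Time Series*, Springer, 2019; arXiv:1904.00173.
19. S. Yao, Weak but not strong asymptotic testability, arXiv:2607.26476 (2026).
20. S. Yao, Uniform testability implies asymmetric testability, arXiv:2608.07854 (2026).
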